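\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\Id}{\mathbf I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\p}{\partial}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\bb}{\bar\beta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Err}{Err}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A poroelastic shell model of Koiter type\\ and its optimal error estimate}
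\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the quasi-static Biot equations in a shell of thickness $\eps$, on the time scale of
transversal consolidation. Mikeli\'c and Tamba\v ca proved that the solutions converge to the
solution of a flexural shell model. We show that this convergence can be arbitrarily slow, even
for a smooth surface and smooth data. We then justify a model of Koiter type whose error, in the
same norms, is $O(\eps^{1/4})$ for every smooth middle surface, whether bending or stretching
dominates. Corners and partial clamping are allowed, provided that clamped and free sides meet at
angles less than $\pi$. Other angles give a smaller explicit exponent. The exponent $1/4$ cannot
be improved for any shell.

The storage coefficient may vanish, the load may be applied suddenly, and the fluxes through the
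two faces are independent. For surfaces of class $C^3$ we obtain the flexural, elliptic membrane
and generalized membrane limits from one theorem. For the cylindrical panel we prove that the
flexural model converges at the optimal rate $\eps^{1/4}$.

\medskip\noindent{\bf AMS classification:} 35B25, 74F10, 74K25, 76S05.
\end{abstract}

\section{Introduction}

Shell theory replaces the equations of a thin curved body by equations on its middle surface. In
linear elasticity the result depends on the geometry and on the clamping. Ciarlet, Lods and Miara
showed that, as the thickness $\eps$ tends to zero, one obtains a flexural, an elliptic membrane
or a generalized membrane model. Koiter's model, which retains $\eps$ as a parameter, has the
correct limit in all three cases. We refer to \cite{Ci} for this theory.

There are also quantitative results for elastic shells. Lods and Mardare \cite{LM} proved a
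relative error estimate for Koiter's model with no assumption on the geometry, for $H^1$ loads and
shells clamped along the whole edge. For smooth clamped shells, Dauge and Faou \cite{DF} bounded
the error a posteriori in terms of wavelengths of the Koiter solution, and showed that their bound
is sharp for plates and elliptic shells. Zhang \cite{Zh} obtained rates for a variant of Naghdi's
model.

When the material is porous and saturated by a fluid, the starting point is Biot's system
\cite{Bi}. Marciniak-Czochra and Mikeli\'c \cite{MCM} derived the corresponding plate model.
Mikeli\'c and Tamba\v ca derived the flexural shell model in \cite{MT} and the elliptic membrane
model in \cite{MT2}. Ljulj and Tamba\v ca \cite{LT} formulated and analyzed a poroelastic model of
Naghdi type. Plate models have also been derived from the pore scale \cite{BHVZ,Ga}. These
derivations establish convergence. We know of no error estimate between Biot's equations and a
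shell model, and of no treatment of poroelastic generalized membranes.

Our aim is to make the main theorem of \cite{MT} quantitative. For the flexural model itself this
is impossible in general (Theorem~\ref{Tflex}(a)). It becomes possible when the inextensibility
constraint is replaced by Koiter's membrane energy. The error is then $O(\eps^{1/4})$ for every
geometry (Theorem~\ref{Tmain}), and this order is optimal (Theorem~\ref{Tsharp}). The exponent
comes from two lengths. The two-dimensional solution can concentrate in a layer of width
$\eps^{1/2}$, but not in a thinner one. The three-dimensional solution departs from it in a layer
of width $\eps$. The relative error in $L^2$ is therefore $(\eps/\eps^{1/2})^{1/2}$.

The proof has two parts. The first is an a posteriori estimate, in the spirit of \cite{DF}, which
holds on Lipschitz domains. It uses approximation by rigid motions on cells of size $\eps$, an
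idea taken from \cite{FJM,Gr}. The second is a regularity estimate for the shell model at the
scale $\eps^{1/2}$, uniform in $\eps$ and valid up to free edges and corners. It combines
Kondrat'ev's theory with an iteration of Campanato type. We prove it as a bound for the Koiter
projection on a single weighted space. This form allows us to treat the pressure, which acts as a
memory term of order one, by a Volterra equation.

\section{Geometry of the shell and setting of the problem}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain and $X\in C^3(\bar\omega;\R^3)$ an injective
immersion. The indices $i,j,k,l$ take the values $1,2$ and are summed when repeated. We write
$a_i=\p_iX$, $a^i$ for the dual tangent basis, $n$ for the unit normal, $\sqrt a\,dy$ for the area
element and $\Gamma^k_{ij}$ for the Christoffel symbols. The curvature is given by
$b_{ij}=-\p_in\cdot a_j$ and $\p_in=-b_i^ja_j$. We put $\Id_T=\Id-n\otimes n$. The shell is clamped
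along $\Gamma_0\subset\p\omega$, a nonempty finite union of closed arcs of positive length, possibly
all of $\p\omega$.

For $v:\omega\to\R^3$ let $v_i=v\cdot a_i$ and $v_3=v\cdot n$. The linearized rotation of the normal,
change of metric and change of curvature are
\begin{equation}\label{ops}
\begin{aligned}
\theta(v)&=-(\p_iv\cdot n)\,a^i,\\
\gamma_{ij}(v)&=\tfrac12(\p_iv\cdot a_j+\p_jv\cdot a_i)
 =\tfrac12(\p_iv_j+\p_jv_i)-\Gamma^k_{ij}v_k-b_{ij}v_3,\\
\rho_{ij}(v)&=(\p_{ij}v-\Gamma^k_{ij}\p_kv)\cdot n=-\p_i\theta(v)\cdot a_j-\p_jv\cdot\p_in .
\end{aligned}
\end{equation}
Thus $\rho_{ij}(v)-\p_{ij}v_3$ contains only derivatives of order at most one of $v_1,v_2,v_3$. We
identify $\gamma$ with the tangential matrix $\gamma_{ij}a^i\otimes a^j$, and likewise $\rho$. Let
\[
\cV_K=\{v\in H^1(\omega;\R^3): v_3\in H^2(\omega),\ v=0,\ \nabla v_3=0\text{ on }\Gamma_0\},\qquad
\cV_F=\{v\in\cV_K:\gamma(v)=0\}.
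\]
Korn's inequality on a surface \cite[Section 2.6]{Ci} states that
\begin{equation}\label{korn}
\|v\|_{H^1}+\|v_3\|_{H^2}\le C\big(\|\gamma(v)\|+\|\rho(v)\|\big),\qquad v\in\cV_K .
\end{equation}
Here and below $\|\cdot\|$ is the $L^2$ norm, and $\|\cdot\|_A$ is the norm of $L^2(A)$ when $A$ is a set.

Let $I=(-\frac12,\frac12)$ and $\Omega=\omega\times I$. The shell is the image of $\Omega$ under
$\mathbf r(y,z)=X(y)+\eps z\,n(y)$. In the dimensionless variables of \cite{MT}, Biot's equations are
\[
\Div(\cC\,\mathbf e(\tilde u)-\alpha\tilde p\,\Id)=0,\qquad
\p_t(\beta\tilde p+\alpha\Div\tilde u)=\eps^2\Delta\tilde p,\qquad 0<t<T,
\]
where $\mathbf e$ is the symmetric gradient and $\cC E=\lambda(\tr E)\Id+2E$. We assume $\lambda\ge0$,
$\alpha>0$ and $\beta\ge0$. The displacement vanishes over $\Gamma_0$, the rest of the lateral face is
free of traction, and the whole lateral face is impermeable. On the faces $z=\pm\frac12$ we prescribe
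the traction $\eps^3f_\pm$ and the outward flux $-\p_\nu\tilde p=V_\pm$, both per unit area of the
middle surface. The fluid content $\beta\tilde p+\alpha\Div\tilde u$ vanishes at $t=0$. The data
$f=(f_+,f_-)$ and $V=(V_+,V_-)$ may depend on $\eps$, so the factor $\eps^3$ is only a normalization.

\medskip\noindent{\bf Effective equations.} Put
\[
\ta=\frac{2\alpha}{\lambda+2},\qquad \bb=\beta+\frac{\alpha^2}{\lambda+2},\qquad
\tilde\cC G=\frac{2\lambda}{\lambda+2}(\tr G)\Id_T+2G,\qquad d\mu=\sqrt a\,dy\,dz,
\]
and, for $v\in\cV_K$ and $W\in H^1(\Omega;\R^3)$,
\begin{gather*}
S(v)=\big(\eps^{-1}\gamma(v),\rho(v)\big),\qquad G(v)=\eps^{-1}\gamma(v)-z\rho(v),\qquad
Kv=v+\eps z\,\theta(v),\\
\ell(W)=\sum_\pm\int_\omega f_\pm\cdot W(\cdot,\pm\tfrac12)\sqrt a\,dy .
\end{gather*}
The model of Koiter type consists in finding $u(t)\in\cV_K$ and $p(t)\in L^2(\Omega)$ such that
\begin{gather}
\int_\Omega\big(\tilde\cC G(u)-\ta p\,\Id_T\big):G(v)\,d\mu=\ell(Kv),\qquad v\in\cV_K,\label{K1}\\
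\zeta:=\bb p+\ta\tr G(u),\qquad \p_t\zeta=\p_z^2p,\qquad
\mp\p_zp|_{z=\pm1/2}=V_\pm,\qquad\zeta|_{t=0}=0.\label{K2}
\end{gather}
The associated three-dimensional strain and stress are
\begin{equation}\label{EK}
E^K=G(u)+e\,n\otimes n,\qquad e=\frac{\alpha p-\lambda\tr G(u)}{\lambda+2},\qquad
\sigma=\tilde\cC G(u)-\ta p\,\Id_T .
\end{equation}
One checks directly that $\cC E^K-\alpha p\Id=\sigma$ and $\beta p+\alpha\tr E^K=\zeta$.

Section~\ref{S3} contains the scaled problem and the main results. Section~\ref{S4} gives the
a priori estimates for both problems, and Section~\ref{S5} derives the error estimates and the limit
models. The Appendix treats the corner exponents and the cylindrical panel.

\section{The scaled problem and the main results}\label{S3}

Throughout, $\eps$ is small. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\eps$ and of
the data. For a Hilbert space $\cY$ we put $\W(\cY)=W^{1,1}(0,T;\cY)$. We always assume
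$f,V\in\W(L^2(\omega))$, and we impose no compatibility condition at $t=0$.

\subsection{The problem in curvilinear coordinates}

Let $g_i=a_i+\eps z\,\p_in$ and $g_3=n$, with inverse tangential metric $g^{ij}$. Let $\eps\,d\mu_\eps$
be the pull-back of the volume element, so that $d\mu_\eps=(1+O(\eps))\,d\mu$. For $W$ in
\[
\cV=\{W\in H^1(\Omega;\R^3):W=0\text{ on }\Gamma_0\times I\}
\]
let $E(W)=\eps^{-1}\mathbf e(W\circ\mathbf r^{-1})\circ\mathbf r$. Its components with respect to
$g_1,g_2,g_3$ are
\begin{equation}\label{comp}
E_{ij}=\frac{\p_iW\cdot g_j+\p_jW\cdot g_i}{2\eps},\qquad
E_{i3}=\frac{\p_iW\cdot n+\eps^{-1}\p_zW\cdot g_i}{2\eps},\qquad
E_{33}=\frac{\p_zW\cdot n}{\eps^2}.
\end{equation}
The unknowns $U_\eps=\tilde u\circ\mathbf r$ and $p_\eps=\eps^{-1}\tilde p\circ\mathbf r$ satisfy, for
all $W\in\cV$ and $q\in H^1(\Omega)$,
\begin{equation}\label{3D}
\begin{gathered}
\int_\Omega\big(\cC E(U_\eps)-\alpha p_\eps\Id\big):E(W)\,d\mu_\eps=\ell(W),\\
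\frac d{dt}\int_\Omega\big(\beta p_\eps+\alpha\tr E(U_\eps)\big)q\,d\mu_\eps+k_\eps(p_\eps,q)
=-\sum_\pm\int_\omega V_\pm\,q(\cdot,\pm\tfrac12)\sqrt a\,dy,
\end{gathered}
\end{equation}
with zero initial fluid content. Here
$k_\eps(p,q)=\int_\Omega(\p_zp\,\p_zq+\eps^2g^{ij}\p_ip\,\p_jq)\,d\mu_\eps$.

\begin{proposition}\label{Pexist}
Problem \eqref{3D} has a unique solution with $U_\eps\in C([0,T];\cV)$ and
$p_\eps\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$. Problem \eqref{K1}--\eqref{K2} has a
unique solution with $u\in\W(\cV_K)$ and $p\in\W(H^1(I;L^2(\omega)))$.
\end{proposition}

The problem of \cite{MT} is the case $\Gamma_0=\p\omega$, $V_-=-V_+$, $f(0)=0$, $V(0)=0$. There the
data are given per unit area of the faces and in the basis $g_1,g_2,g_3$. This changes $f$ and $V$
by $O(\eps)$, and so changes the solution by $O(\eps)$ (Lemma~\ref{Lstab}).

\subsection{Error estimates}

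We measure the error in the norms used in \cite{MT}:
\[
\Err=\max_{[0,T]}\Big(\|U_\eps-u\|_{H^1(\Omega)}+\|E(U_\eps)-E^K\|+\|p_\eps-p\|\Big)
+\|\p_z(p_\eps-p)\|_{(0,T)\times\Omega}.
\]
This also controls the difference between the stress $\cC E(U_\eps)-\alpha p_\eps\Id$ and $\sigma$.

\begin{assumption}\label{A}
$X\in C^\infty(\bar\omega;\R^3)$, and near each boundary point a smooth diffeomorphism maps $\omega$
onto a sector of opening in $(0,2\pi)$, possibly a half-plane.
\end{assumption}

The corners of $\omega$ and the endpoints of $\Gamma_0$ are called \emph{vertices}. A vertex at which a
clamped side meets a free side is a \emph{junction}. Openings $\Theta$ are measured on the surface.
We call $s\in(0,\frac12]$ \emph{admissible} if $s\le\frac14$, or if $\Theta\le\pi$ and
$s\Theta<\frac\pi2$ at every junction.

Let $\cV_\eps'$ be the dual of $\cV_K$ equipped with the norm $\|S(v)\|$. The size of the data is
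\[
\cD_\eps=\|\ell\circ K\|_{\W(\cV'_\eps)}+\eps\|f\|_{\W(L^2)}+\|V\|_{\W(L^2)}
+\eps^{1/2}\|\nabla V\|_{\W(L^2)} .
\]
By \eqref{korn}, $\cD_\eps\lesssim\|f\|_{\W(L^2)}+\|V\|_{\W(H^1)}$. Our main result is the following.

\begin{theorem}\label{Tmain}
Let Assumption~\ref{A} hold, let $V\in\W(H^1(\omega))$ and let $s$ be admissible. Then
\[
\Err\le C\eps^{s/2}\,\cD_\eps ,
\]
where $C$ depends only on $\omega,\Gamma_0,X,\lambda,\alpha,\beta,T,s$. In particular,
\[
\Err\le C\eps^{1/4}\,\cD_\eps
\]
if there is no junction or if all junctions have opening less than $\pi$. If openings equal to $\pi$
are also allowed, every exponent below $1/4$ is obtained. The exponent $1/8$ is obtained in all cases.
\end{theorem}

\begin{remark}
The estimate is a relative one, also when the solution is small because stretching dominates. Let
$V=0$ and $f=\varphi(t)f^*(y)$ be fixed, with $f^*_++f^*_-\ne0$. Testing with one fixed $v$ shows that
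the norm of $\ell\circ K$ in $\cV'_\eps$ is at least $c\eps|\varphi(t)|$. Together with \eqref{K1} this gives
$\cD_\eps\le C(\varphi,f^*)\max_t(\|E^K\|+\|p\|)$. So the relative error is $O(\eps^{s/2})$.
\end{remark}

\begin{theorem}\label{Tsharp}
Let Assumption~\ref{A} hold. There is $c>0$ such that for every small $\eps$ there is a
time-independent load with $f_+=f_-$ for which, with $V=0$,
\[
\cD_\eps\le1\qquad\text{and}\qquad\|E(U_\eps)(0)-E^K(0)\|\ge c\,\eps^{1/4}.
\]
Suppose in addition that the surface is elliptic and $\Gamma_0=\p\omega$. Then for every positive
$\varpi(\eps)=o(\eps^{1/4})$ there is a load independent of $\eps$ with
$\limsup_{\eps\to0}\Err/(\varpi(\eps)\cD_\eps)=\infty$.
\end{theorem}

Thus the exponent is determined exactly unless some junction has opening at least $\pi$. In that
remaining case our upper and lower bounds do not match, and we leave the optimal rate open.

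\subsection{Convergence to the limit models}

Assumption~\ref{A} is not needed for the next theorem. Suppose that
\begin{equation}\label{data}
f=f^{0,\eps}+\eps^{-1}f^1,\qquad V=V^\eps,\qquad f^{0,\eps}\to f^0,\quad V^\eps\to V^0\quad\text{in }\W(L^2).
\end{equation}
We require $f^1\in\W(L^2)$ to satisfy the admissibility condition of membrane theory \cite{Ci}: for some
$\Sigma\in\W(L^2)$,
\[
\int_\omega(f^1_++f^1_-)\cdot v\sqrt a\,dy=\int_\omega\Sigma:\gamma(v)\sqrt a\,dy,\qquad v\in\cV_K.
\]
Let $\mathcal G$ be the closure of $\gamma(\cV_K)$ in $L^2(\omega)$. The limit problem is to find
$(\bar\gamma,u^0)(t)\in\mathcal G\times\cV_F$ and $p^0$ such that, with $G^0=\bar\gamma-z\rho(u^0)$,
\begin{multline}\label{lim}
\int_\Omega(\tilde\cC G^0-\ta p^0\Id_T):(\gamma'-z\rho(v))\,d\mu\\
=\int_\omega\Big(\Sigma:\gamma'+(f^0_++f^0_-)\cdot v+\tfrac12(f^1_+-f^1_-)\cdot\theta(v)\Big)\sqrt a\,dy
\end{multline}
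for all $(\gamma',v)\in\mathcal G\times\cV_F$, and such that \eqref{K2} holds for $(G^0,p^0,V^0)$. We
define $E^0$ from $(G^0,p^0)$ as in \eqref{EK}. Let $\Err^0$ be $\Err$ with $(u,E^K,p)$ replaced by
$(u^0,E^0,p^0)$.

\begin{theorem}\label{Tlim}
The limit problem has a unique solution with $G^0,p^0,\p_zp^0\in\W(L^2(\Omega))$, and
$\Err^0\to0$ as $\eps\to0$.
\end{theorem}

If $f^1=0$ and $V^0_++V^0_-=0$, then $\bar\gamma=0$ and the limit problem is the flexural model of
\cite{MT}. So Theorem~\ref{Tlim} contains the main theorem of that paper, under weaker hypotheses. A net
flux adds the membrane strain $\bar\gamma$. If $\cV_F=\{0\}$, we obtain convergence of strain, pressure and
stress for the elliptic membranes of \cite{MT2} and for generalized membranes.

The last theorem concerns the rate of the flexural model. Its bending moment is
\[
M^0=\tfrac1{12}\tilde\cC\rho(u^0)+\ta\Big(\int_Izp^0\,dz\Big)\Id_T .
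\]

\begin{theorem}\label{Tflex}
\textup{(a)} For every positive function $\varpi(\eps)\to0$ there is a $C^\infty$ surface over a
rectangle, clamped along its whole boundary and with $\cV_F\ne\{0\}$, such that the data
$f_\pm=t\,n$, $V=0$ give $\Err^0\ge\varpi(\eps)$ for all small $\eps$.

\textup{(b)} Let $\omega=(-l_0,l_0)\times(0,d)$ with $d<2\pi$, let $X=(y_1,\cos y_2,\sin y_2)$, and let the
sides $y_2=0$ and $y_2=d$ be clamped. For data independent of $\eps$ with $V_-=-V_+$,
\[
\Err^0\lesssim\eps^{1/4}\big(\|f\|_{\W(L^2)}+\|V\|_{\W(H^1)}\big).
\]
If $M^0_{11}$ does not vanish identically on the side $y_1=l_0$ at some time, then
$\Err^0\ge c\,\eps^{1/4}$. This is the case for $f_\pm=t\,y_2\,n$, $V=0$.
\end{theorem}

\section{A priori estimates}\label{S4}

\subsection{Estimates in the three-dimensional shell}

\begin{lemma}\label{LKL}
For $v\in\cV_K$ we have $Kv\in\cV$ and $|E(Kv)-G(v)|\lesssim\eps|S(v)|$ almost everywhere.
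\end{lemma}

\begin{proof}
Since $\theta\cdot n=0$ and $\theta\cdot a_i=-\p_iv\cdot n$, formulas \eqref{comp} give
$E_{i3}(Kv)=E_{33}(Kv)=0$. By \eqref{ops}, $E_{ij}(Kv)$ is the sum of
$\eps^{-1}\gamma_{ij}-z\rho_{ij}$ and of $\eps z^2$ times the symmetric part of
\[
\p_i\theta\cdot\p_jn=b_j^k\rho_{ik}-b_j^kb_i^l\,\p_kv\cdot a_l .
\]
This symmetric part is bounded by $C(|\rho|+|\gamma|)$. Finally, $g_i=a_i+O(\eps)$.
\end{proof}

\begin{lemma}\label{Ldec}
\textup{(a)} Every $W\in\cV$ can be written as $W=Kv+Z$, where $v\in\cV_K$ vanishes within distance
$\eps$ of $\Gamma_0$ and
\[
\|S(v)\|\lesssim\|E(W)\|,\qquad \|Z\|+\eps\|\nabla_yZ\|+\|\p_zZ\|\lesssim\eps^2\|E(W)\| .
\]
In particular $\|W\|_{H^1(\Omega)}\lesssim\|E(W)\|$.

\textup{(b)} For every $q\in L^2(\Omega)$ there is $W\in\cV$ with $\tr E(W)=q$ and
$\|E(W)\|\lesssim\|q\|$.
\end{lemma}

\begin{proof}
Let $(y_m)$ be a maximal $\eps$-separated subset of $\bar\omega$. Let $(\chi_m)$ be a smooth partition of
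unity on $\bar\omega$, with $\chi_m$ supported in $B(y_m,2\eps)$ and $|\nabla^\iota\chi_m|\lesssim\eps^{-\iota}$ for
$\iota\le2$. Since $\omega$ is Lipschitz, there are domains $\omega_m$ with
\[
\omega\cap B(y_m,8\eps)\subset\omega_m\subset\omega\cap B(y_m,C\eps)
\]
which are uniformly bi-Lipschitz images of a square of side $\eps$. The cells $Q_m=\omega_m\times I$ have
bounded overlap, and the sets $\mathbf r(Q_m)$ are uniformly bi-Lipschitz images of a cube of side $\eps$.
On such sets the inequalities of Poincar\'e and Korn hold, and the divergence equation is solvable in
$H^1_0$, with uniform constants after scaling \cite{DRS}.

(a) Put $t_m=\|E(W)\|_{Q_m}$. There are infinitesimal rigid motions $R_m$ such that
$Z_m=W-R_m\circ\mathbf r$ satisfies
\begin{equation}\label{cell}
\|Z_m\|_{Q_m}+\eps\|\nabla_yZ_m\|_{Q_m}+\|\p_zZ_m\|_{Q_m}\lesssim\eps^2t_m .
\end{equation}
If $B(y_m,3\eps)$ meets $\Gamma_0$, then $W$ vanishes over an arc of $\p\omega_m$ of length at least
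$c\eps$. By the trace inequality we may then take $R_m=0$. Set $v=\sum_m\chi_mR_m\circ X$. It belongs to
$\cV_K$ and vanishes within distance $\eps$ of $\Gamma_0$.

If $|y_m-y_{m'}|<4\eps$, both cells contain $(\omega\cap B(y_m,4\eps))\times I$. Hence \eqref{cell} gives
\[
|R_m-R_{m'}|+\eps|\nabla(R_m-R_{m'})|\lesssim\eps(t_m+t_{m'})\quad\text{on }\mathbf r(Q_m).
\]
Let $\bar t_m$ be the sum of the $t_{m'}$ over these $m'$. On $\omega\cap B(y_m,2\eps)$ the field
$w=v-R_m\circ X=\sum_{m'}\chi_{m'}(R_{m'}-R_m)\circ X$ therefore satisfies
$\|\nabla^\iota w\|\lesssim\eps^{2-\iota}\bar t_m$ for $\iota\le2$. A rigid motion $R$ has $S(R\circ X)=0$ and
$K(R\circ X)=R\circ\mathbf r$. So on this set $S(v)=S(w)$ and $W-Kv=Z_m-Kw$. Squaring and summing over $m$
gives both estimates. The bound in $H^1(\Omega)$ follows from \eqref{korn}.

(b) Extend $\chi_mq$ to $\omega_m\times(-\frac12,\frac32)$ by a constant on the upper half, chosen so that
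the integral over the image under $\mathbf r$ vanishes. Solve the divergence equation on this image, with
zero boundary values and with $\eps$ times the extension as right-hand side. Restrict the solutions to the
shell, extend them by zero, and add them.
\end{proof}

Equip $\cV$ with the norm $\|E(W)\|$, and $H^1(\Omega)$ with the norm $(\|q\|^2+k_\eps(q,q))^{1/2}$. Let
$A:\cV\to\cV'$ be the elasticity operator in \eqref{3D}, and let
$B=\alpha\tr E:\cV\to L^2(\Omega,\mu_\eps)$.

\begin{lemma}\label{Lstab}
Let $\cR_1\in\W(\cV')$, $\cR_2\in\W(L^2(\Omega))$ and $\cR_3\in L^2(0,T;H^1(\Omega)')$. The problem
\[
AU-B^*P=\cR_1,\qquad \frac d{dt}\int_\Omega(\beta P+BU-\cR_2)q\,d\mu_\eps+k_\eps(P,q)=\cR_3(q),
\]
with $(\beta P+BU-\cR_2)(0)=0$, has a unique solution in the class of Proposition~\ref{Pexist}. Moreover
\[
\max_{[0,T]}\big(\|E(U)\|+\|P\|\big)+\|\p_zP\|_{(0,T)\times\Omega}
\lesssim\|\cR_1\|_{\W(\cV')}+\|\cR_2\|_{\W(L^2)}+\|\cR_3\|_{L^2(0,T;H^1(\Omega)')}.
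\]
\end{lemma}

\begin{proof}
We eliminate the displacement, as in \cite{Sh}. The operator $\mathcal M=\beta+BA^{-1}B^*$ is symmetric, and
$c\le\mathcal M\le C$ uniformly in $\eps$ by Lemma~\ref{Ldec}(b). With $\phi=\cR_2-BA^{-1}\cR_1$ the problem becomes
\[
(\mathcal MP)'+k_\eps(P,\cdot)=\cR_3+\phi',\qquad \mathcal MP(0)=\phi(0).
\]
This is a standard parabolic problem with right-hand side in $L^2(0,T;H^1(\Omega)')+L^1(0,T;L^2)$.
Testing with $P$ gives the estimate for $P$, and $U=A^{-1}(\cR_1+B^*P)$.
\end{proof}

This proves the first half of Proposition~\ref{Pexist}.

\subsection{Reduction of the model to a Volterra equation}

Since $\bb\,\p_zp=\p_z\zeta+\ta\tr\rho(u)$, problem \eqref{K2} is a heat equation for $\zeta$ on $I$ with Neumann
data. Its solution is the convolution in time
\begin{equation}\label{zeta}
\zeta=\cZ(S(u),V):=-\sum_\pm H_\pm*\Big(V_\pm\pm\frac{\ta}{\bb}\tr\rho(u)\Big),
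\end{equation}
where $H_\pm(t,z)=1+2\sum_{m\ge1}e^{-m^2\pi^2t/\bb}\cos\big(m\pi(z\mp\frac12)\big)$. These kernels do not
depend on $y$, and $\|H_\pm(t)\|_{H^1(I)}\lesssim t^{-3/4}$ is integrable. Also
$(H*\phi)'=H\phi(0)+H*\phi'$. Hence, for any Hilbert space $\cY$ of functions on $\omega$,
\begin{equation}\label{zest}
\|\cZ(S,V)\|_{\W(H^1(I;\cY))}\lesssim\|S\|_{\W(\cY)}+\|V\|_{\W(\cY)} .
\end{equation}

Let $\hat\lambda=2\lambda/(\lambda+2)+\ta^2/\bb>0$ and $\hat\cC G=\hat\lambda(\tr G)\Id_T+2G$. On the space
$\mathcal H$ of pairs of symmetric tangential matrix fields in $L^2(\omega)$ we use the scalar product
\[
\langle F,F'\rangle=\int_\omega\big(\hat\cC F_1:F_1'+\tfrac1{12}\hat\cC F_2:F_2'\big)\sqrt a\,dy .
\]
Let $\Pi_\eps$ be the orthogonal projection onto $S(\cV_K)$, which is closed by \eqref{korn}. Let
$S_\ell\in S(\cV_K)$ be defined by $\langle S_\ell,S(v)\rangle=\ell(Kv)$ for $v\in\cV_K$. Because
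$\sigma=\hat\cC G(u)-(\ta/\bb)\zeta\,\Id_T$, the model is equivalent to
\begin{equation}\label{volt}
S(u)=S_\ell+\Pi_\eps L\cZ(S(u),V),\qquad
L\zeta=\frac{\ta}{\bb(2\hat\lambda+2)}\Big(\int_I\zeta\,dz\,\Id_T,\ -12\int_Iz\zeta\,dz\,\Id_T\Big).
\end{equation}

\begin{lemma}\label{Lvolt}
Suppose that a linear operator $\Pi$ and multiplication by $\Id_T$ are bounded on $\cY$ by $C_0$. Then the
equation $S=F+\Pi L\cZ(S,V)$ has a unique solution in $\W(\cY)$, and
$\|S\|_{\W(\cY)}\le C(\|F\|_{\W(\cY)}+\|V\|_{\W(\cY)})$. The constant depends on $\cY$ and $\Pi$ only
through $C_0$.
\end{lemma}

\begin{proof}
The map $S\mapsto\Pi L\cZ(S,0)$ is a convolution whose kernel has operator norm at most $Ct^{-3/4}$. For the
equivalent norm $\|S(0)\|_\cY+\int_0^Te^{-ct}\|S'\|_\cY\,dt$, this map has norm at most
$C\int_0^Te^{-ct}t^{-3/4}dt$. That is less than $\frac12$ when $c$ is large.
\end{proof}

Taking $\cY=L^2(\omega)$ completes the proof of Proposition~\ref{Pexist}.

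\subsection{Regularity at the scale $\eps^{1/2}$}

In this subsection Assumption~\ref{A} holds and $s$ is admissible. Put $h=\eps^{1/2}$, and let $\delta(y)$ be
the minimum of $h$ and the distance from $y$ to the set of vertices. Let $Y$ be the space with norm
\[
\|F\|_Y^2=\int_\omega(h/\delta)^{2s}\big(|F|^2+\delta^2|\nabla F|^2\big)\,dy .
\]
Then $\|F\|\le\|F\|_Y$. H\"older's inequality and the embedding $H^1\subset L^6$, rescaled to
neighborhoods of size $h$ of the vertices, give
\begin{equation}\label{H1Y}
\|F\|_Y\lesssim\|F\|+h\|\nabla F\| .
\end{equation}

\begin{proposition}\label{Preg}
Let $f\in L^2(\omega)$ and $F\in Y\cap\mathcal H$. Suppose that $u\in\cV_K$ satisfies
$\langle S(u),S(v)\rangle=\ell(Kv)+\langle F,S(v)\rangle$ for all $v\in\cV_K$. Then
\[
\|S(u)\|_Y\lesssim\|S(u)\|+\|F\|_Y+\eps\|f\| .
\]
In particular, $\|\Pi_\eps F\|_Y\lesssim\|F\|_Y$ and $\|S_\ell\|_Y\lesssim\|S_\ell\|+\eps\|f\|$.
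\end{proposition}

\begin{proof}
We use finitely many charts in which $\omega$ is a plane, a half-plane or a sector. At a vertex we arrange,
by a linear change of variables, that the metric is the identity. A \emph{patch} $D_r$ is a disc, a
half-disc whose flat side is entirely clamped or entirely free, or a sector centered at a vertex. Its radius is
$r\le c_0h$, where $c_0\le1$ is a small constant fixed below.

\emph{Rescaling.} Place the center of the patch at the origin. For $x=y/r\in D:=D_1$ write
\[
v_i(y)=\eps r\,\xi_i(x),\qquad v_3(y)=r^2\eta(x),\qquad w=(\xi,\eta),\qquad
\|w\|_*=\|\xi\|_{H^1(D)}+\|\eta\|_{H^2(D)} .
\]
By \eqref{ops}, the components of $S(v)$ are
\[
Sw=S^0w+S^1w,\qquad S^0w=(\mathbf e(\xi),\nabla^2\eta).
\]
Here $S^1w$ is linear in $\xi,\nabla\xi,\eta,\nabla\eta$, with coefficients bounded in $C^1(\bar D)$ by $C\varkappa$, where
\[
\varkappa=r^2/\eps+r+\eps\le c_0^2+2h .
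\]
Let $\mathcal W$ be the space of those $w'=(\xi',\eta')$ with $\|w'\|_*<\infty$ for which $\xi'$, $\eta'$ and
$\nabla\eta'$ vanish on the circular part of $\p D$ and on the clamped sides. The rescaled solution $w$ satisfies
\begin{equation}\label{loc}
\int_D\mathbb A\,Sw:Sw'\,dx=\int_D\mathbb AF:Sw'\,dx+\int_D\phi\cdot(\xi',\eta',\nabla\eta')\,dx,
\qquad w'\in\mathcal W .
\end{equation}
The tensor $\mathbb A$ is symmetric and uniformly positive, and $|\nabla_x\mathbb A|\lesssim r$. Moreover
$|\phi|\lesssim(r^2+\eps r)|f|\lesssim rh|f|$.

\emph{Local Korn inequality.} We claim that, after subtracting a rigid motion from $u$,
\begin{equation}\label{lockorn}
\|w\|_*\lesssim\|Sw\|_D .
\end{equation}
If $D$ has a clamped side, no subtraction is needed. The flat Korn and Poincar\'e inequalities give
$\|w\|_*\lesssim\|S^0w\|_D$, and $S^1w$ is absorbed when $\varkappa$ is small. Otherwise let $P_0$ be the
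$L^2(D)$ projection onto the six-dimensional space $\ker S^0$. Then
\[
\|w-P_0w\|_*\lesssim\|S^0w\|_D\lesssim\|Sw\|_D+\varkappa\|w\|_* .
\]
The rescaled rigid motions also form a space of dimension six, and $S$ vanishes on it. By the last inequality
$P_0$ is injective on this space, so it maps it onto $\ker S^0$. We may therefore achieve $P_0w=0$, and
\eqref{lockorn} follows. The subtraction changes neither $Sw$ nor \eqref{loc}.

\emph{Discs and half-discs.} Let $\chi$ be a cut-off function equal to one near $\bar D_{1/2}$ and vanishing
near $|x|=1$. The commutator $[S,\chi]w$ involves only $\xi,\eta,\nabla\eta$. Hence $\chi w\in\mathcal W$ solves an
equation of the form \eqref{loc}, with new data $F\in H^1(D)$ and $\phi\in L^2(D)$ whose norms are at most $C\Xi$,
where
\[
\Xi=\|Sw\|_D+\|F\|_{H^1(D)}+rh\|f\|_D .
\]
The bilinear form is coercive on $\mathcal W$ and its coefficients are bounded in $C^1$. The method of difference
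quotients then gives $\|\p_1(\chi w)\|_*\lesssim\Xi$ on the half-disc $\{x_2>0\}$. On a disc it gives
this bound in both directions.

For the normal derivatives on a half-disc, write the equation for $\chi w$ as
\[
\int_D(\mathsf N^{ij}\p_j\xi'_i+\mathsf M^{ij}\p_{ij}\eta')\,dx
=\int_D\phi_0\cdot(\xi',\eta',\nabla\eta')\,dx,
\]
with $\phi_0\in L^2$ and $\mathsf M$ symmetric. We know that $\p_1\mathsf N,\p_1\mathsf M\in L^2$. The equation gives
$\p_j\mathsf N^{ij}\in L^2$ and $\p_{ij}\mathsf M^{ij}\in H^{-1}$. Thus $\p_2\mathsf N^{i2}\in L^2$, and both $\p_2\mathsf M^{22}$
and its gradient lie in $H^{-1}$. By the lemma of Lions and Ne\v cas, $\p_2\mathsf M^{22}\in L^2$. Up to terms already
bounded in $H^1$, the vector $(\mathsf N^{12},\mathsf N^{22},\mathsf M^{22})$ is a matrix with $C^1$ entries applied to
$(\p_2(\chi\xi_1),\p_2(\chi\xi_2),\p_{22}(\chi\eta))$. This matrix is uniformly positive, because it is the Gram matrix,
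with respect to $\mathbb A$, of the coefficients of these three derivatives in $S$. So they are bounded in $H^1$ by
$C\Xi$. In the variable $y$ we have proved
\begin{equation}\label{grad}
r\|\nabla S(u)\|_{D_{r/2}}\lesssim\|S(u)\|_{D_r}+\|F\|_{D_r}+r\|\nabla F\|_{D_r}+rh\|f\|_{D_r}.
\end{equation}

\emph{Vertices.} Let $w^0\in w+\mathcal W$ satisfy $\int_D\mathbb A(0)S^0w^0:S^0w'\,dx=0$ for all
$w'\in\mathcal W$. Then $\|w^0\|_*\lesssim\|w\|_*$, and comparison with \eqref{loc} gives
\[
\|w-w^0\|_*\lesssim\varkappa\|w\|_*+\|F\|_D+rh\|f\|_D .
\]
By Lemma~\ref{Lcorner} in the Appendix there is $s'>s$ such that
$\|S^0w^0\|_{D_\tau}\lesssim\tau^{s'}\|w^0\|_*$ for $\tau\le\frac12$. Using \eqref{lockorn} and returning to the
variable $y$, we find
\[
\|S(u)\|_{D_{\tau r}}\le C(\tau^{s'}+\varkappa)\|S(u)\|_{D_r}+C\big(\|F\|_{D_r}+rh\|f\|\big).
\]
Choose first $\tau$, then $c_0$ and the upper bound for $\eps$, so that $C(\tau^{s'}+\varkappa)\le\tau^s/2$. Put
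$r_m=c_0h\tau^m$ and $x_m=(h/r_m)^s\|S(u)\|_{D_{r_m}}$. Then
\[
x_{m+1}\le\tfrac12x_m+C(h/r_m)^s\big(\|F\|_{D_{r_m}}+r_mh\|f\|\big).
\]
Since $0<s<1$, summing geometric series gives $\sum_mx_m^2\lesssim\|S(u)\|^2+\|F\|_Y^2+h^4\|f\|^2$. Outside the
sectors $D_{r_0}$ the weight $h/\delta$ is bounded. Therefore
\begin{equation}\label{wt}
\|(h/\delta)^sS(u)\|\lesssim\|S(u)\|+\|F\|_Y+\eps\|f\| .
\end{equation}

\emph{Conclusion.} Take a Whitney-type family of discs and half-discs $D_r$ with bounded overlap, such that $r$ is
comparable to $\delta$ on $D_r$ and the sets $D_{r/2}$ cover $\omega$. Multiply \eqref{grad} by $(h/r)^s$, square and
sum. Since $(h/r)^srh\le\eps$, the proposition follows from \eqref{wt}.
\end{proof}

\section{Derivation of the error estimates and of the limit models}\label{S5}

We proceed in five steps. Step 1 bounds the error in terms of the solution of the model, without
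Assumption~\ref{A}. Steps 2 and 3 prove Theorems~\ref{Tmain} and~\ref{Tsharp}. Step 4 proves
Theorem~\ref{Tlim}, and Step 5 proves Theorem~\ref{Tflex}(a).

\medskip\noindent\textsc{Step 1} (An a posteriori estimate). For $\phi\in L^2(\omega)$ let
\[
N_\eps(\phi)^2=\min_{\psi\in H^1_0(\omega)}\big(\|\phi-\psi\|^2+\eps^2\|\nabla\psi\|^2\big),
\]
and let $J\phi$ be the minimizer. The operator $J$ is linear, and $N_\eps$ is a Hilbert norm. By Poincar\'e's
inequality, $\eps\|\phi\|\lesssim N_\eps(\phi)\le\|\phi\|$, and multiplication by a Lipschitz function is bounded for
$N_\eps$ uniformly in $\eps$. By the density of $H^1_0$, $N_\eps(\phi)\to0$ for each fixed $\phi$. For functions on
$\Omega$ we let $J$ act in $y$ and integrate $N_\eps^2$ over $z$.

\begin{proposition}\label{Ppost}
We have
$\Err\lesssim\mathcal N:=\|S(u)\|_{\W(N_\eps)}+\|V\|_{\W(N_\eps)}+\eps^2\|f\|_{\W(L^2)}$.
\end{proposition}

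\begin{proof}
By \eqref{zest}, the functions $\zeta$, $p$, $\p_zp$, $e$ and $\sigma$ are bounded in $\W(N_\eps)$ by
$C\mathcal N$. Define
\[
U^a=Ku+\eps^2w\,n,\qquad w=\int_0^zJe\,dz',\qquad p^a=Jp .
\]
Then $U^a\in\cV$. By \eqref{comp}, the field $\eps^2wn$ has $E_{33}=Je$, $E_{i3}=\frac\eps2\p_iw$ and
$E_{ij}=O(\eps|w|)$. With Lemma~\ref{LKL} and \eqref{korn} this gives
\begin{equation}\label{app}
\|U^a-u\|_{\W(H^1(\Omega))}+\|E(U^a)-E^K\|_{\W(L^2)}+\|p^a-p\|_{\W(H^1(I;L^2(\omega)))}\lesssim\mathcal N .
\end{equation}
We now estimate the residuals of $(U^a,p^a)$ in \eqref{3D}.

Let $\cR_1=AU^a-B^*p^a-\ell$, and let $W\in\cV$ with $\|E(W)\|=1$. By \eqref{app}, $\cR_1(W)$ differs from
$\int_\Omega\sigma:E(W)\,d\mu-\ell(W)$ by a functional of norm $O(\mathcal N)$ in $\W(\cV')$. Decompose
$W=Kv+Z$ as in Lemma~\ref{Ldec}. By \eqref{K1} and Lemma~\ref{LKL},
\[
\Big|\int_\Omega\sigma:E(Kv)\,d\mu-\ell(Kv)\Big|\lesssim\eps\|\sigma\|\lesssim N_\eps(\sigma).
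\]
The trace inequality in $z$ gives $|\ell(Z)|\lesssim\eps^2\|f\|$. Next write
$\sigma=\sigma^{ij}a_i\otimes a_j$ and $\Phi^i=\sigma^{ij}g_j\sqrt a$. Since $\|E(Z)\|\lesssim1$,
\[
\int_\Omega\sigma:E(Z)\,d\mu=\frac1\eps\int_\Omega\Phi^i\cdot\p_iZ\,dy\,dz+O(\eps\|\sigma\|).
\]
Split $\Phi=(\Phi-J\Phi)+J\Phi$ and integrate the second part by parts. The main term is then at most
\[
C\eps^{-1}\big(\|\Phi-J\Phi\|\,\|\nabla_yZ\|+\|\nabla_yJ\Phi\|\,\|Z\|\big)\lesssim N_\eps(\Phi)\lesssim N_\eps(\sigma).
\]
The same bounds hold for the time derivatives, because \eqref{K1} may be differentiated in time. Hence
$\|\cR_1\|_{\W(\cV')}\lesssim\mathcal N$.

Since $y$ is only a parameter in \eqref{K2}, we may apply $J$ to that equation. For $q\in H^1(\Omega)$ we obtain
\[
\frac d{dt}\int_\Omega J\zeta\,q\,d\mu+\int_\Omega\p_zp^a\,\p_zq\,d\mu
=-\sum_\pm\int_\omega JV_\pm\,q(\cdot,\pm\tfrac12)\sqrt a\,dy .
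\]
Put
\begin{align*}
\cR_2&=\beta p^a+BU^a-\frac{d\mu}{d\mu_\eps}J\zeta,\\
\cR_3(q)&=k_\eps(p^a,q)-\int_\Omega\p_zp^a\,\p_zq\,d\mu
+\sum_\pm\int_\omega(V_\pm-JV_\pm)\,q(\cdot,\pm\tfrac12)\sqrt a\,dy .
\end{align*}
Then $(U^a-U_\eps,p^a-p_\eps)$ solves the problem of Lemma~\ref{Lstab}. Its initial condition holds because
$J\zeta(0)=0$. From $\zeta=\beta p+\alpha\tr E^K$ and \eqref{app} we get $\|\cR_2\|_{\W(L^2)}\lesssim\mathcal N$. At
each time the norm of $\cR_3$ is at most
\[
C\big(\eps\|\nabla_yJp\|+\eps\|\p_zJp\|+\|V-JV\|\big)\lesssim\mathcal N .
\]
Lemma~\ref{Lstab}, Lemma~\ref{Ldec}(a) and \eqref{app} complete the proof.
\end{proof}

\noindent\textsc{Step 2} (Proof of Theorem~\ref{Tmain}). We first show that
\begin{equation}\label{NY}
N_\eps(F)\lesssim(\eps/h)^s\|F\|_Y=\eps^{s/2}\|F\|_Y .
\end{equation}
Let $\omega^\eps=\{y\in\omega:\dist(y,\p\omega)<2\eps\}$. Multiplying $F$ by a cut-off function which vanishes within
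distance $\eps$ of $\p\omega$ and equals one outside $\omega^\eps$, we get
\[
N_\eps(F)\lesssim\|F\|_{\omega^\eps}+\eps\|\nabla F\|_{\{\delta\ge\eps\}} .
\]
By the definition of $Y$, the second term is at most $(\eps/h)^s\|F\|_Y$. Up to a constant, the same holds for
$\|F\|_{\{\delta\le C_1\eps\}}$. If $C_1$ is large, the rest of $\omega^\eps$ is covered by half-discs $D_{r/2}$ of the
Whitney family with $r\ge\eps$. On each of them, integration in the normal direction gives
\[
\|F\|^2_{\omega^\eps\cap D_{r/2}}\lesssim\frac\eps r\big(\|F\|_{D_r}^2+r^2\|\nabla F\|_{D_r}^2\big).
\]
Since $s\le\frac12$, we have $\eps/r\le(\eps/h)^{2s}(h/r)^{2s}$. Summation yields \eqref{NY}.

By Proposition~\ref{Preg} and \eqref{H1Y}, the projection $\Pi_\eps$ is bounded on $Y$ uniformly in $\eps$, and
$\|S_\ell\|_{\W(Y)}+\|V\|_{\W(Y)}\lesssim\cD_\eps$. Lemma~\ref{Lvolt}, applied to \eqref{volt}, gives
$\|S(u)\|_{\W(Y)}\lesssim\cD_\eps$. By \eqref{NY}, $\mathcal N\lesssim\eps^{s/2}\cD_\eps$, and
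Proposition~\ref{Ppost} applies. \qed

\medskip\noindent\textsc{Step 3} (Proof of Theorem~\ref{Tsharp}). We take $V=0$, work at $t=0$, and use the space
$Y$ with $s=\frac14$. Then $\zeta=0$, $S(u)=S_\ell$ and
\[
e=-c_1\tr G(u),\qquad c_1=\frac{\lambda+\alpha\ta/\bb}{\lambda+2}>0 .
\]
Choose a chart, away from the vertices, in which $\omega=\{y_2>0\}$ and the side $y_2=0$ is clamped. Let $\Gamma'$ be
a fixed segment of this side around the origin.

\emph{A lower bound by the trace of the curvature.} Let $\chi(y_1)$ be supported in $\Gamma'$ with $\|\chi\|=1$. Let
$\psi\in C_c^\infty(I)$ satisfy $\int\psi=0$ and $\int z\psi=1$. Let $\varphi\in C^\infty([0,\infty))$ satisfy
$\varphi'(0)=-1$ and vanish outside a short interval $[0,c]$. With $\varphi$ and its derivatives evaluated at
$y_2/\eps$, set
\[
\mathcal A(E)=\int\chi\,\big(\varphi\psi''E_{22}-2\varphi'\psi'E_{23}+\varphi''\psi E_{33}\big)\,dy\,dz .
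\]
Then $|\mathcal A(E)|\lesssim\eps^{1/2}\|E\|$. For $W\in\cV$ put $W_2=W\cdot g_2$ and $W_3=W\cdot n$. By \eqref{comp},
\[
\eps E_{22}=\p_2W_2+O(|W|),\qquad 2\eps E_{23}=\p_2W_3+\eps^{-1}\p_zW_2+O(|W|),\qquad
\eps E_{33}=\eps^{-1}\p_zW_3 .
\]
After integration by parts, the terms containing derivatives of $W$ cancel in $\mathcal A(E(W))$. On the domain of
integration, $W$ coincides with the field $Z$ of Lemma~\ref{Ldec}(a). Therefore
$|\mathcal A(E(W))|\lesssim\eps^{3/2}\|E(W)\|$.

On the other hand, $E^K_{23}=0$, and $E^K_{22}$ is affine in $z$ up to $O(\eps|S(u)|)$. Also
$\int\psi e\,dz=c_1\tr\rho(u)$. As $\delta=h$ near $\Gamma'$, it follows that
\[
\mathcal A(E^K)=c_1\eps\int_{\Gamma'}\chi\tr\rho(u)\,dy_1+O\big(\eps^{3/2}h^{-1}\|S(u)\|_Y\big).
\]
Taking the supremum over $\chi$, and using $\|E(U_\eps)\|\le\|E(U_\eps)-E^K\|+C\|S(u)\|$, we obtain
\begin{equation}\label{low}
\|E(U_\eps)-E^K\|\ge c\,\eps^{1/2}\|\tr\rho(u)\|_{L^2(\Gamma')}-C\eps^{1/2}\|S(u)\|_Y .
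\end{equation}

\emph{Choice of the load.} Let $\eta(x)=x_2^2\eta_0(x)$, where $\eta_0\in C_c^\infty(\R^2)$ and $\eta_0(0)=1$. For a small
constant $\tau$ put $r=\tau h$ and $u^\sharp=r\,\eta(y/r)\,n\in\cV_K$. Integration by parts produces no boundary terms
on the clamped side. So there is $f_+=f_-$ with $\|f\|\lesssim r^{-2}$ such that
\[
\ell(Kv)=\frac1{12}\int_\omega\hat\cC\rho(u^\sharp):\rho(v)\sqrt a\,dy,\qquad v\in\cV_K .
\]
This says that $S_\ell=S(u^\sharp)-\Pi_\eps F$ with $F=(\eps^{-1}\gamma(u^\sharp),0)$. Since
$\gamma_{ij}(u^\sharp)=-b_{ij}\,r\,\eta(y/r)$, we have $\|F\|\lesssim\tau^2$ and $h\|\nabla F\|\lesssim\tau$. By
\eqref{H1Y}, Proposition~\ref{Preg} and the trace inequality at scale $h$,
\[
\|\Pi_\eps F\|_{L^2(\Gamma')}\lesssim h^{-1/2}\|\Pi_\eps F\|_Y\lesssim\tau h^{-1/2},
\qquad\text{whereas}\qquad
\|\tr\rho(u^\sharp)\|_{L^2(\Gamma')}\ge c\,(\tau h)^{-1/2}.
\]
Fix $\tau$ so small that $\|\tr\rho(u)\|_{L^2(\Gamma')}\ge h^{-1/2}$. Then $\cD_\eps\lesssim1$ and
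$\|S(u)\|_Y\lesssim1$, so \eqref{low} gives the lower bound $c\eps^{1/4}$. Dividing the load by a constant proves the
first assertion.

On a totally clamped elliptic surface, $\|v\|\lesssim\|\gamma(v)\|$ for $v\in\cV_K$ \cite[Section 2.7]{Ci}. Hence
$\cD_\eps\lesssim\eps\|f\|$ for time-independent loads with $f_+=f_-$ and $V=0$. The loads just constructed satisfy
$\eps\|f\|\le1$. So the linear maps $f\mapsto(\eps\varpi(\eps))^{-1}(E(U_\eps)-E^K)(0)$ have norms at least
$c\eps^{1/4}/\varpi(\eps)\to\infty$. The uniform boundedness principle gives the second assertion. \qed

\medskip\noindent\textsc{Step 4} (Proof of Theorem~\ref{Tlim}). Let $\Pi_0$ be the orthogonal projection of
$\mathcal H$ onto the closed subspace $\mathcal S_0=\mathcal G\times\rho(\cV_F)$. For $v\in\cV_F$ and $v'\in\cV_K$ we have
$S(v+\eps v')\to(\gamma(v'),\rho(v))$. Conversely, by \eqref{korn}, every weak limit point of a bounded family $S(v_\eps)$
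belongs to $\mathcal S_0$. It follows that, for $F\in\mathcal H$, every weak limit point of $\Pi_\eps F$ equals $\Pi_0F$.
Since $\langle\Pi_\eps F,\Pi_\eps F\rangle=\langle F,\Pi_\eps F\rangle$, the convergence $\Pi_\eps F\to\Pi_0F$ is strong.

We have $\ell(Kv)=\eps^{-1}\int_\omega\Sigma:\gamma(v)\sqrt a\,dy+\ell'_\eps(v)$. Here $\ell'_\eps$ converges in $\W(\cV_K')$
to the part of the right-hand side of \eqref{lim} that contains $v$. By \eqref{korn} and the Riesz theorem,
$\ell'_\eps(v)=\langle(F_1^\eps,F_2^\eps),(\gamma(v),\rho(v))\rangle$ with $(F_1^\eps,F_2^\eps)$ convergent in $\W(\mathcal H)$.
We may take $\Sigma$ symmetric and tangential. Then $S_\ell=\Pi_\eps F^\eps$, where
$F^\eps=(\hat\cC^{-1}\Sigma+\eps F_1^\eps,F_2^\eps)$ has a limit $F^0$ in $\W(\mathcal H)$. In terms of
$S_0=(\bar\gamma,\rho(u^0))$, the limit problem is
\[
S_0=\Pi_0\big(F^0+L\cZ(S_0,V^0)\big),
\]
and it is uniquely solvable by Lemma~\ref{Lvolt}. Subtracting it from \eqref{volt} gives
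\[
S(u)-S_0=\Pi_\eps L\cZ(S(u)-S_0,V^\eps-V^0)+\Pi_\eps(F^\eps-F^0)+(\Pi_\eps-\Pi_0)\big(F^0+L\cZ(S_0,V^0)\big).
\]
The last term tends to zero in $\W(\mathcal H)$ by dominated convergence. So Lemma~\ref{Lvolt} gives $S(u)\to S_0$ in
$\W(\mathcal H)$. By \eqref{korn} and \eqref{zest}, $(u,E^K,p)$ converges to $(u^0,E^0,p^0)$ in the norms that define
$\Err$. Finally,
\[
\mathcal N\le\|S_0\|_{\W(N_\eps)}+\|V^0\|_{\W(N_\eps)}+\|S(u)-S_0\|_{\W(L^2)}+\|V^\eps-V^0\|_{\W(L^2)}
+\eps^2\|f\|_{\W(L^2)}\to0,
\]
again by dominated convergence. Proposition~\ref{Ppost} now gives $\Err^0\to0$.

If $f^1=0$ and $V^0_++V^0_-=0$, we take $\Sigma=0$, and \eqref{zeta} gives $\int_I\zeta\,dz=0$. Then $\bar\gamma=0$ and
$\int_Ip^0dz=0$, as stated after the theorem. \qed

\medskip\noindent\textsc{Step 5} (Proof of Theorem~\ref{Tflex}(a)). Put $\tau(\eps)=\varpi(\eps)^{1/5}$. For $m\ge2$ let
$\eps_m>0$ be the infimum of $\{1\}\cup\{\eps:\tau(\eps)>1/m\}$. Let $b_0(x)=e^{-1/x}$ for $x>0$ and $b_0(x)=0$ otherwise, and
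set
\[
b(x)=\sum_{m\ge2}2^{-m}\eps_m\,b_0(x-1/m).
\]
The function $b$ is smooth, vanishes for $x\le0$, and satisfies $0<b<1$ for $x>0$. Also $b\le\eps$ on $(0,\tau(\eps))$,
because only indices with $\eps_m\le\eps$ contribute there. Let $\omega=(-1,1)\times(0,1)$, and let
$X(y)=(\mathbf c(y_1),y_2)$, where $\mathbf c$ is a plane curve of unit speed and curvature $b$.

If $v\in\cV_F$, the equations $\gamma_{22}=\gamma_{12}=0$ and the clamping give $v_1=v_2=0$. Then $\gamma_{11}=0$ gives
$bv_3=0$. So $\cV_F$ consists of the normal fields in $\cV_K$ that vanish for $y_1>0$, and it is not trivial. By
\eqref{zeta}, both $E^0$ and $p^0$ vanish for $y_1>0$.

Take $0\le\eta\in C_c^\infty(0,1)$ with $\eta\ne0$, and let $v=\eta(y_1/\tau)\eta(y_2)\,n$ with $\tau=\tau(\eps)$. Then
$\|\eps^{-1}\gamma(v)\|\lesssim\tau^{1/2}$ and $\|\rho(v)\|\lesssim\tau^{-3/2}$, while $\ell(Kv)\ge c\tau$ at $t=T$. Testing
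\eqref{3D} with $Kv$ yields
\[
\tau\lesssim\tau^{-3/2}\big(\|E(U_\eps)(T)\|_{\{y_1>0\}}+\|p_\eps(T)\|_{\{y_1>0\}}\big)\le\tau^{-3/2}\Err^0 .
\]
Thus $\Err^0\ge c\,\varpi(\eps)^{1/2}\ge\varpi(\eps)$ for small $\eps$. \qed

\section{Appendix}

\subsection{Corner exponents}

Let $D$ be a sector of radius one and opening $\Theta\in(0,2\pi)$, each side of which is clamped or free. The frozen
problem in the proof of Proposition~\ref{Preg} decouples into two classical problems. The field $\xi$ solves the plane
Lam\'e system with constants $(\hat\lambda,1)$. The function $\eta$ solves the Kirchhoff plate equation with Poisson
ratio $\hat\lambda/(\hat\lambda+2)$. Their singular solutions are homogeneous of degrees $\Lambda$ and $1+\Lambda$,
respectively, where
\begin{align}
\kappa^2\sin^2\Lambda\Theta&=\Lambda^2\sin^2\Theta&&\text{if both sides are of the same type,}\label{ch1}\\
\kappa\sin^2\Lambda\Theta+\Lambda^2\sin^2\Theta&=\tfrac14(\kappa+1)^2&&\text{at a junction.}\label{ch2}
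\end{align}
For the Lam\'e system, $\kappa=1$ if both sides are free and $\kappa=(\hat\lambda+3)/(\hat\lambda+1)$ otherwise
\cite{Wi,Ro}. For the plate, $\kappa=1$ if both sides are clamped and $\kappa=2\hat\lambda+3$ otherwise \cite{BR}. In all
cases $\kappa\ge1$.

We use the following consequence of Kondrat'ev's theory \cite{Ko,KMR}, which is applied to these two problems in
\cite{Ro,BR}. Suppose that $0<s'<1$ and that the relevant equations have no root $\Lambda\ne0$ with
$0\le\operatorname{Re}\Lambda\le s'$. Then every solution $w^0$ of the frozen problem with $\|w^0\|_*<\infty$ satisfies
\begin{equation}\label{kond}
\big\||x|^{-s'}S^0w^0\big\|_{D_{1/2}}\le C\|w^0\|_* .
\end{equation}

\begin{lemma}\label{Lcorner}
If $s$ is admissible, there is $s'\in(s,1)$ for which \eqref{kond} holds at every vertex.
\end{lemma}

\begin{proof}
Each equation has finitely many roots in a vertical strip. It therefore suffices to exclude roots
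$\Lambda=x+\mathrm iy\ne0$ with $0\le x\le s$. By the concavity of the sine on $[0,\pi]$,
\begin{equation}\label{sin}
\sin x\Theta\ge2x\sin(\Theta/2)>x|\sin\Theta|,\qquad 0<x\le\tfrac12 .
\end{equation}
Also $|\sinh y\Theta|>|y\sin\Theta|$ for $y\ne0$. Hence
$|\sin\Lambda\Theta|^2=\sin^2x\Theta+\sinh^2y\Theta>|\Lambda|^2\sin^2\Theta$, which excludes \eqref{ch1}.

At a junction, admissibility gives $2x\Theta<\pi$. If $x=0$, the left-hand side of \eqref{ch2} is not positive. If $x>0$,
its imaginary part is $\frac\kappa2\sin2x\Theta\,\sinh2y\Theta+2xy\sin^2\Theta$, which vanishes only for $y=0$. So let
$\Lambda=x>0$. We have $2x|\sin\Theta|\le\sin2x\Theta$, by \eqref{sin} if $x\le\frac14$ and by concavity if $\Theta\le\pi$.
With $\varsigma=\sin^2x\Theta<1\le(\kappa+1)/2$, the left-hand side of \eqref{ch2} is at most
$\varsigma(\kappa+1-\varsigma)<(\kappa+1)^2/4$.
\end{proof}

\subsection{The cylindrical panel}

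We prove Theorem~\ref{Tflex}(b). All junctions are right angles, so Theorem~\ref{Tmain} applies with $s=\frac12$. On
the cylinder,
\begin{gather*}
\gamma_{11}=\p_1v_1,\qquad2\gamma_{12}=\p_2v_1+\p_1v_2,\qquad\gamma_{22}=\p_2v_2-v_3,\\
\rho_{11}=\p_{11}v_3,\qquad\rho_{12}=\p_{12}v_3+\p_1v_2,\qquad\rho_{22}=\p_{22}v_3+2\p_2v_2-v_3 .
\end{gather*}
As computed in \cite{MT}, the elements of $\cV_F$ have components
\begin{equation}\label{VF}
(\varphi,\ \psi-y_1\varphi',\ \psi'-y_1\varphi''),\qquad\varphi\in H^4_0(0,d),\quad\psi\in H^3_0(0,d).
\end{equation}
For them $\rho_{11}=0$, $\rho_{12}=-\varphi'''-\varphi'$ and $\rho_{22}=\psi'''+\psi'-y_1(\varphi''''+\varphi'')$.

\medskip\noindent\emph{Regularity of the limit.} Let $F\in H^1(\omega)$ and $\phi\in L^2(\omega)$. Suppose that
$u^*\in\cV_F$ and that $m=\hat\cC(\rho(u^*)-F)$ satisfies $\int m:\rho(v)=\int\phi\cdot v$ on $\cV_F$. Varying $\psi$ gives
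$(\int m_{22}\,dy_1)'''\in H^{-1}(0,d)$, and varying $\varphi$ gives $(\int y_1m_{22}\,dy_1)''''\in H^{-3}(0,d)$. So both
integrals belong to $H^1(0,d)$. Now $\rho_{22}(u^*)$ is affine in $y_1$, and $m_{22}-(\hat\lambda+2)\rho_{22}(u^*)\in H^1$.
Therefore $\|\rho(u^*)\|_{H^1}\lesssim\|F\|_{H^1}+\|\phi\|$. We apply Lemma~\ref{Lvolt} with $\cY=H^1(\omega)$ and the
projection onto $\{0\}\times\rho(\cV_F)$. Together with \eqref{zest} it gives
\begin{equation}\label{M0}
\|M^0\|_{\W(H^1)}\lesssim\|f\|_{\W(L^2)}+\|V\|_{\W(H^1)} .
\end{equation}

\noindent\emph{Upper bound.} The functional
\[
\cR(v)=\int_\omega\big((f_++f_-)\cdot v-M^0:\rho(v)\big)\,dy
\]
vanishes on $\cV_F$. Since $S_0=S(u^0)$ and $\int_Ip^0dz=0$, the difference $S(u)-S_0$ solves \eqref{volt} with $V=0$ and
with $\ell(Kv)$ replaced by $\cR(v)+\frac\eps2\int(f_+-f_-)\cdot\theta(v)\,dy$. By Lemma~\ref{Lvolt}, \eqref{M0} and
Theorem~\ref{Tmain}, it is enough to prove that
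\begin{equation}\label{res}
|\cR(v)|\lesssim\tau\big(\|M^0\|_{H^1}+\|f\|\big)\quad\text{if }\|S(v)\|=1,\qquad\text{where }\tau=\eps^{1/4}.
\end{equation}
The proof will apply equally to $\p_t\cR$. We normalize the bracket in \eqref{res} to be one.

Extend the components of $v$ by zero in $y_2$. Let $\mathcal T$ be the operator which first replaces $y_2$ by
$\frac d2+c_*(y_2-\frac d2)$, with $c_*=1+C\tau$, and then mollifies in $y_2$ at scale $\tau$. For $C$ large, the result has
compact support in $0<y_2<d$. Let $\tilde v$ have components
$(\mathcal Tv_1,c_*\mathcal Tv_2,c_*^2\mathcal Tv_3)$. Each $\gamma_{ij}(\tilde v)$ is a power of $c_*$ times
$\mathcal T\gamma_{ij}(v)$, so $\|\p_2^\iota\gamma(\tilde v)\|\lesssim\eps\tau^{-\iota}$ for each $\iota\ge0$. Moreover
\[
\|\tilde v-v\|+\|\rho(\tilde v)-\mathcal T\rho(v)\|+\|\mathcal T^*M^0-M^0\|\lesssim\tau,
\]
since $\mathcal T^*$ only uses values inside $\omega$. Thus $|\cR(v-\tilde v)|\lesssim\tau$.

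Let $\varphi$ and $\psi$ be the means in $y_1$ of $\tilde v_1$ and $\tilde v_2$. Let $w$ be $\tilde v$ minus the field
\eqref{VF}. Then $\cR(w)=\cR(\tilde v)$ and $\gamma(w)=\gamma(\tilde v)$, and $w_1,w_2$ have mean zero in $y_1$.
Poincar\'e's inequality in $y_1$ gives, successively,
\[
\|\p_2^\iota w_1\|\lesssim\eps\tau^{-\iota},\qquad
\|\p_2^\iota w_2\|+\|\p_2^\iota\p_1w_2\|\lesssim\eps\tau^{-1-\iota}.
\]
From $w_3=\p_2w_2-\gamma_{22}(w)$ we get $\|w_3\|\lesssim\tau^2$ and $\|\p_2w_3\|\lesssim\tau$. Also
$\|\p_{11}w_3\|=\|\p_{11}\tilde v_3\|\lesssim1$. Comparing $\p_1w_3$ with its smooth averages over intervals of length
$h=\tau^2$ in $y_1$, we find
\[
\|\p_1w_3\|\lesssim\|\p_{12}w_2\|+h^{-1}\|\gamma_{22}(w)\|+h\|\p_{11}w_3\|\lesssim\tau^2 .
\]
By the multiplicative trace inequality, $\p_1w_3$ is $O(\tau)$ in $L^2$ of the sides $y_1=\pm l_0$. In $\cR(w)$ we now
integrate the term $M^0_{11}\p_{11}w_3$ by parts in $y_1$, and the terms containing $\p_{12}w_3$ and $\p_{22}w_3$ by parts
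in $y_2$. Every resulting term is $O(\tau)$. This proves \eqref{res}.

\medskip\noindent\emph{Lower bound.} Fix a time and $\chi\in C_c^\infty(0,d)$ such that
$c_2=\int M^0_{11}(l_0,y_2)\chi\,dy_2\ne0$. Let $\eta\in C_c^\infty([0,1))$ with $\eta'(0)=1$, and put
$v=h^2\eta((l_0-y_1)/h)\,\chi(y_2)\,n$. Then $\|S(v)\|\lesssim h^{1/2}$. Since $M^0\in H^1$, we have
$\cR(v)=c_2h+O(h^{3/2})$. Testing \eqref{3D} with $Kv$ and using Lemma~\ref{LKL} gives
$|\cR(v)|\lesssim(\Err^0+\eps)\|S(v)\|$. Hence $\Err^0\ge c\,h^{1/2}=c\,\eps^{1/4}$.

Finally let $f_\pm=t\,y_2\,n$ and $V=0$. By symmetry $\varphi=0$, so $M^0$ does not depend on $y_1$. The Volterra equation
gives $M^0_{11}=\frac t{12}\hat\lambda\rho_{22}(u^*)+o(t)$ as $t\to0$, where $u^*\in\cV_F$ is the response at $t=0$ to the
load $f_\pm=y_2\,n$. This load does nonzero work on $\cV_F$, so $u^*\ne0$ and $\rho_{22}(u^*)\ne0$. Thus $M^0_{11}$ does not
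vanish identically on $y_1=l_0$ for small $t>0$. \qed

\end{document}
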